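\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\B}{{\cal B}}
\newcommand{\bo}{\hat{0}}
\newcommand{\tp}{\hat{1}}
\newcommand{\Cox}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf ORIENTED FIRST-PASSAGE PERCOLATION\\
ON THE $n$-CUBE BY FIRST MOMENTS}\\[1ex]
[Short title: FIRST MOMENTS ON THE CUBE]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}
Give the oriented edges of the $n$-cube i.i.d.\ passage times whose density
satisfies $|f(x)-1|\le Kx$. Fill and Pemantle proved, as Aldous had
conjectured, that the time needed to cross the cube tends to $1$ in
probability. A short proof is given here. Two first moments, each estimated
by the volume of a simplex, show that the time is at most $1$ with
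probability at least $n^{-5}$. Splitting the cube repeatedly into disjoint
subcubes then raises this probability to $1-o(1)$ at a negligible cost in time.

\section{Introduction and notation}

First-passage percolation describes a fluid spreading through a graph in
which each edge takes a random time to cross. On the $n$-cube, with flow
permitted only upward, the fluid has $n!$ routes from the bottom to the top.
If the edge times have density close to $1$ near the origin, the expected
number of routes taking time at most $t\le 1$ is of order $t^n$. The fluid is
therefore unlikely to arrive much before time $1$. Aldous (1989, G7.1)
conjectured that it arrives at about that time. The difficulty is that the
routes overlap.

Fill and Pemantle (1993, Theorem 3.5) proved the conjecture by the second
moment method. This requires counting pairs of paths according to the number
of edges they share, with separate estimates in three ranges. Kistler,
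Schertzer and Schmidt (2018) streamlined the argument for exponential times,
but still rely on such counts. Martinsson (2016, 2018) avoided them by
considering paths that no competitor overtakes, and his second paper contains
the theorem as a special case of a result on Cartesian powers of graphs. For
exponential times he proves a general lower bound on the probability that such
a path exists. He evaluates it up to a constant factor at the critical time,
using a conditioned random walk, and then raises the resulting probability to
$1-o(1)$. A separate theorem transfers the conclusion to other distributions.

The proof below works slightly before time $1$, when only about $n^{-4}$
paths are expected to have arrived. At that time it is enough to count the
paths that have arrived and subtract the pairs of them that differ by a single
detour. The subtracted term is of smaller order, so a crude volume bound
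suffices. Martinsson's general inequality, the sharp estimates at the critical
time and the transfer from exponential times are all unnecessary, as is any
count of overlaps. No result from the literature is assumed.

Several ideas are borrowed. The idea of counting paths that no competitor
overtakes is Martinsson's, and Lemma~\ref{deletion} is an elementary form of
it, obtained by the usual deletion argument. Lemma~\ref{split} is a version of
the subcube bootstrap of Hegarty and Martinsson (2014) and Martinsson (2016).
The plan of playing an inverse-polynomial probability against polynomially
many disjoint subcubes was used for oriented Bernoulli percolation by Anastos,
Diskin, Elboim and Krivelevich (2023), who obtain that probability from a
second moment calculation. The lower bound on the passage time is Aldous's,
and the exponential bounds on the density are like those of Fill and Pemantle.

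We write $\B_n$ for the collection of subsets of $\{1,\ldots,n\}$, with an
edge directed from $A$ to $A\cup\{j\}$ whenever $j\notin A$. Its bottom is
$\bo=\emptyset$ and its top is $\tp=\{1,\ldots,n\}$. A {\em path\/} is an
oriented path from $\bo$ to $\tp$. Each path has $n$ edges, and there are $n!$
paths. The edges carry independent passage times with common density $f$,
where
\begin{equation}\label{hyp}
|f(x)-1|\le Kx \qquad (x\ge 0)
\end{equation}
for a constant $K$, which we may take to be at least $1$. The time of a path
is the sum of the times of its edges, and $T^{(n)}$ is the least time of any
path. Constants implied by $O(\cdot)$ depend only on $K$.

Section~2 gives the deletion inequality and estimates the two expectations in
it. Section~3 deduces that $\P(T^{(n)}\le1)\ge n^{-5}$ for large $n$, and
then amplifies this bound to obtain the theorem of Fill and Pemantle.

\medskip
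\noindent{\bf Theorem \ref{main}:} {\it If the edge times are i.i.d.\ and
positive, with a density satisfying~(\ref{hyp}), then $T^{(n)}\to1$ in
probability as $n\to\infty$.}

\section{Preliminaries: deletion and two first moments}

\subsection{The deletion inequality}

Fix $t\in(0,1]$. Call a path {\em fast\/} if its time is at most $t$, and let
$N$ be the number of fast paths. An ordered pair of paths is a {\em detour
pair of length $k$} if the two paths coincide outside a block of $k$
consecutive steps and have no edge in common inside that block. Since an edge
is determined by its endpoints, $2\le k\le n$. Let $M$ be the number of detour
pairs, of any length, in which both paths are fast.

\begin{lem}\label{deletion}
$\P(T^{(n)}\le t)\ge \E N-\E M$.
\end{lem}

\noindent{\bf Proof:}
It suffices to show that $M\ge N-1$, since then $N-M$ is at most the indicator
of $\{N\ge1\}$. Fix a path $\gamma^*$ of least time, and let
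$\gamma\ne\gamma^*$ be fast. Let $u$ be the vertex at which $\gamma$ first
leaves $\gamma^*$, and let $v$ be the next vertex of $\gamma$ that lies on
$\gamma^*$. By minimality, $\gamma^*$ takes no longer than $\gamma$ to go from
$u$ to $v$. Replacing this portion of $\gamma$ by that of $\gamma^*$ therefore
gives a fast path $\gamma'$, and $(\gamma,\gamma')$ is a detour pair. Thus
every fast path other than $\gamma^*$ is the first member of a pair counted
by $M$. \Cox

\subsection{Volumes of simplices}

Put $a=1/(2K)$. From~(\ref{hyp}) and the inequality $1-y\ge e^{-2y}$ for
$0\le y\le 1/2$, we have
\begin{equation}\label{dens}
f(x)\le e^{Kx}\quad(x\ge0),\qquad\qquad f(x)\ge e^{-2Kx}\quad(0\le x\le a).
\end{equation}
The next two lemmas use these bounds and the fact that the simplex
\[
\Delta_m(t)=\{x\in[0,\infty)^m : x_1+\cdots+x_m\le t\}
\]
has volume $t^m/m!$.

\begin{lem}\label{paths}
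For $0<t\le1$, \ $e^{-2K}\,[\,t^n-n(1-a)^n\,]\le \E N\le e^Kt^n$.
\end{lem}

\begin{lem}\label{pairs}
If $n\ge3$ and $t^n=n^{-4}$, then $\E M=O(n^{-5})$.
\end{lem}

\noindent{\bf Proof} of Lemma~\ref{paths}:
We have $\E N=n!\int_{\Delta_n(t)}f(x_1)\cdots f(x_n)\,dx$.
By~(\ref{dens}) the integrand is at most $e^K$, and it is at least $e^{-2K}$
unless some $x_i$ exceeds $a$. For each $i$, subtracting $a$ from $x_i$ moves
the part of $\Delta_n(t)$ where $x_i>a$ into $\Delta_n(1-a)$. That part
therefore has volume at most $(1-a)^n/n!$. \Cox

\noindent{\bf Proof} of Lemma~\ref{pairs}:
A detour pair of length $k$ is determined by its first path, the position of
the block, and the order in which the second path adds the $k$ elements of the
block. So there are at most $n!\cdot n\cdot k!$ such pairs.

Fix one of them. Let $x$ list the times of its $n-k$ shared edges, and let $y$
list the times of its $2k$ other edges. If both paths are fast, then averaging
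their two times gives
\[
(x,\,y/2)\in\Delta_{n+k}(t).
\]
The set of such $(x,y)$ has volume $2^{2k}t^{n+k}/(n+k)!$. On this set the
coordinates sum to at most $2$, so the joint density is at most $e^{2K}$.
Hence
\begin{equation}\label{sum}
\E M\le e^{2K}\,n\,t^n\sum_{k=2}^n b_k,
\qquad\mbox{where}\quad b_k=(4t)^k\Big/\binom{n+k}{k}.
\end{equation}
The ratio $b_k/b_{k-1}=4tk/(n+k)$ increases with $k$, so
$b_k\le\max(b_3,b_n)$ for $3\le k\le n$. Since $t\le1$ and
$\binom{2n}{n}\ge4^n/(2n+1)$,
\[
b_2\le 32\,n^{-2},\qquad b_3\le 384\,n^{-3},\qquad
b_n\le(2n+1)\,t^n\le 3\,n^{-3}.
\]
The sum in~(\ref{sum}) is thus $O(n^{-2})$, and $\E M=O(n^{-5})$. \Cox

\section{Oriented first-passage percolation}

\subsection{A small chance of crossing by time 1}

The three preceding lemmas combine as follows.

\begin{lem}\label{seed}
For all sufficiently large $n$, $\P(T^{(n)}\le1)\ge n^{-5}$.
\end{lem}

\noindent{\bf Proof:}
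Take $t=n^{-4/n}<1$. By Lemmas~\ref{deletion}, \ref{paths} and~\ref{pairs},
\[
\P(T^{(n)}\le t)\ \ge\ e^{-2K}\,[\,n^{-4}-n(1-a)^n\,]-O(n^{-5})
\ =\ (e^{-2K}-o(1))\,n^{-4}.
\]
\Cox

\subsection{Splitting the cube}

A little extra time buys two independent attempts at crossing a slightly
smaller cube.

\begin{lem}\label{split}
Let $n\ge3$ and $s,\delta>0$, and put $p=\int_0^\delta f(x)\,dx$. Then
\[
\P(T^{(n)}>s+2\delta)\ \le\ \P(T^{(n-2)}>s)^2+n(1-p^2)^{n-1}.
\]
\end{lem}

\noindent{\bf Proof:}
Reveal the times of the $2n$ edges that meet $\bo$ or $\tp$. Call $i$
{\em good\/} if the edge from $\bo$ to $\{i\}$ and the edge from
$\tp\setminus\{i\}$ to $\tp$ both have time at most $\delta$. The indices are
good independently, each with probability $p^2$. Hence the probability that
fewer than two are good is at most $n(1-p^2)^{n-1}$.

Otherwise let $i$ and $j$ be the first two good indices, and consider
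\[
\{A: i\in A,\ j\notin A\}\qquad\mbox{and}\qquad\{A: j\in A,\ i\notin A\}.
\]
These are disjoint copies of $\B_{n-2}$, and none of their edges has been
revealed. Given the revealed times, their crossing times are therefore
independent copies of $T^{(n-2)}$. The first subcube runs from $\{i\}$ to
$\tp\setminus\{j\}$ and the second from $\{j\}$ to $\tp\setminus\{i\}$, so each
is joined to $\bo$ and to $\tp$ by edges of time at most $\delta$. Thus
$T^{(n)}>s+2\delta$ forces both crossing times to exceed $s$. \Cox

Applying this lemma about $6\log_2n$ times gives $n^6$ attempts, which is
enough to overcome the factor $n^{-5}$ in Lemma~\ref{seed}.

\begin{thm}[Fill and Pemantle]\label{main}
If the edge times are i.i.d.\ and positive, with a density
satisfying~(\ref{hyp}), then $T^{(n)}\to1$ in probability as $n\to\infty$.
\end{thm}

\noindent{\bf Proof:}
For $0<\epsilon<1$, Lemma~\ref{paths} with $t=1-\epsilon$ gives
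\[
\P(T^{(n)}\le1-\epsilon)\le\E N\le e^K(1-\epsilon)^n\to0.
\]

For the upper bound, let $n$ be large and set $\delta=n^{-1/3}$,
$r=\lceil6\log_2n\rceil$ and
\[
q_j=\P\big(T^{(n-2r+2j)}>1+2j\delta\big),\qquad 0\le j\le r.
\]
Lemma~\ref{seed} gives $q_0\le1-n^{-5}$. All the dimensions involved lie
between $n/2+1$ and $n$, and $p\ge\delta/2$ by~(\ref{hyp}). So
Lemma~\ref{split} gives
\[
q_{j+1}\le q_j^2+\eta,\qquad\mbox{where}\quad\eta=n\exp(-n^{1/3}/8).
\]
Squaring is increasing and $2$-Lipschitz on $[0,1]$, so by induction
$q_j\le q_0^{\,2^j}+(2^j-1)\eta$. Since $n^6\le2^r\le2n^6$,
\[
\P(T^{(n)}>1+2r\delta)=q_r\le(1-n^{-5})^{n^6}+2n^6\eta
\le e^{-n}+2n^7\exp(-n^{1/3}/8).
\]
Both this bound and $2r\delta$ tend to $0$, which proves the theorem. \Cox

We end by noting that the theorem extends to every distribution function $F$
on $[0,\infty)$ with $F(x)/x\to1$ as $x\downarrow0$. This is the class treated
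by Martinsson (2018), who also mentions the sandwiching device used here.
Given $\theta\in(0,1)$, choose $h\in(0,1/2)$ so that $|F(x)-x|\le\theta x$ on
$[0,h]$. Let $F_+$ be the distribution function that interpolates linearly
between the values $0$, $(1+\theta)h/2$ and $1$ at the points $0$, $h/2$ and
$h$. For $x\ge0$ let
\[
F_-(x)=\max\Big\{(1-\theta)\min(x,h),\ \int_{x-1}^xF(y)\,dy\Big\}.
\]
Then $F_-\le F\le F_+$, and $F_\pm$ has a bounded density equal to $1\pm\theta$
near $0$. Multiplying the corresponding edge times by $1\pm\theta$ gives a
density satisfying~(\ref{hyp}), so under $F_\pm$ the crossing time tends to
$1/(1\pm\theta)$ in probability. The crossing time under $F$ lies
stochastically between these two, and $\theta$ is arbitrary.

\section*{References}

\begin{description}

\item[\rm Aldous, D. (1989).] {\em Probability Approximations via the Poisson
Clumping Heuristic.} Springer, New York.

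\item[\rm Anastos, M., Diskin, S., Elboim, D. and Krivelevich, M. (2023).]
Climbing up a random subgraph of the hypercube. arXiv:2311.16631.

\item[\rm Fill, J. A. and Pemantle, R. (1993).] Percolation, first-passage
percolation and covering times for Richardson's model on the $n$-cube.
{\em Ann.\ Appl.\ Probab.} {\bf 3}, 593--629. arXiv:math/0404015.

\item[\rm Hegarty, P. and Martinsson, A. (2014).] On the existence of
accessible paths in various models of fitness landscapes.
{\em Ann.\ Appl.\ Probab.} {\bf 24}, 1375--1395.

\item[\rm Kistler, N., Schertzer, A. and Schmidt, M. A. (2018).] First passage
percolation in the mean field limit. arXiv:1804.03117.

\item[\rm Martinsson, A. (2016).] Unoriented first-passage percolation on the
$n$-cube. {\em Ann.\ Appl.\ Probab.} {\bf 26}, 2597--2625. arXiv:1402.2928.

\item[\rm Martinsson, A. (2018).] First-passage percolation on Cartesian power
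graphs. {\em Ann.\ Probab.} {\bf 46}, 1004--1041.

\end{description}

\end{document}
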